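# The Prefix Greedy Algorithm: A Short Proof for Several Submodular Matroid Secretary Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Tang and Wang proved that the secretary problem with a non-negative monotone submodular objective admits a 211-competitive algorithm on laminar matroids. We give a short proof of this theorem, with ratio 26 in polynomial time and 13 with unlimited computation.

The algorithm solves the offline problem on every prefix of the input, and the analysis reads the arrival order backwards. The value credited to an element is fixed by the element and its successors. Whatever these are, its predecessors are unlikely to block it. The same argument gives ratio $13k(k+1)$ for the intersection of $k$ laminar matroids, 20 for transversal matroids, and 9.6 for laminar matroids with linear objectives.

## 1 Introduction

In the secretary problem, $n$ applicants are seen in random order, and one of them must be chosen on the spot. Babaioff, Immorlica and Kleinberg [2] proposed the *matroid secretary problem*, in which several elements may be chosen provided that they are independent in a matroid. Often the chosen elements overlap in what they offer, as sensors do when their ranges intersect. Their joint value is then a submodular function rather than a sum of weights.

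Formally, we have a set $U$ of $n$ elements and a family $\mathcal I$ of feasible subsets, closed under taking subsets. An adversary fixes a non-negative, non-decreasing submodular function $f$, and the elements arrive in uniformly random order. The algorithm knows $n$ and may evaluate $f$ on sets of elements that have arrived. It accepts or rejects each element on arrival, and the accepted set $\mathrm{ALG}$ must stay feasible. Let $\mathrm{OPT}=\max_{S\in\mathcal I}f(S)$. The algorithm is *$C$-competitive* if $\mathbb E[f(\mathrm{ALG})]\ge \mathrm{OPT}/C$ for every $f$.

**Our contributions.** We give a new proof of the main theorem of Ma, Tang and Wang [13], which is the first row of the table. The other rows follow from the same two propositions. All the bounds in the table hold for every $n$ and are achieved in polynomial time.

| Constraint | Objective | Ratio in [13] | Ratio here |
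|---|---|---|---|
| laminar matroid | submodular | $211$ | $26$ |
| $k$ laminar matroids | submodular | $1000k(k+1)/9$ | $13k(k+1)$ |
| laminar matroid | linear | $9.6$ | $9.6$ |
| transversal matroid | submodular | $95$ | $20$ |

The earlier proofs of the laminar theorem that we know [13, 5, 10] weight each element by its marginal value against a greedy solution of a sample. They must then couple the algorithm with an offline process, show that enough weight is accepted, and convert that weight back into a value of $f$. Our proof has no coupling and no potential function, and it calls no linear secretary algorithm. It consists of one averaging argument and one union bound. Its only outside ingredient is the classical guarantee of the offline greedy algorithm, which is needed only for polynomial running time.

**Related work.** The closest work is that of Kesselheim and Tönnis [12], which builds on Kesselheim, Radke, Tönnis and Vöcking [11]. We take from it the algorithm and the idea of measuring marginal values against *later* tentative selections. Proposition 3 is a cruder form of their Proposition 2, with one inequality in place of a recursion, combined with a bound on the acceptance probability. They treat cardinality constraints, matchings and packing constraints. Their matching result already gives a better transversal ratio than ours. Their packing bound depends on the number of constraints containing an element, which is unbounded in a laminar matroid.

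For linear objectives, Im and Wang [9] gave the first constant ratio on laminar matroids. The algorithm used here was analyzed in that setting by Huang, Parsaeian and Zhu [8], with ratio 4.75, and by Bérczi, Livanos, Soto and Verdugo [3], with ratio $1/(1-\ln 2)$. A union bound over a chain of sets with distinct capacities appears in [13] and [8]. What we add is the observation that this bound needs only the *feasibility* of the prefix solutions, and that it holds given all later arrivals. It can therefore be multiplied directly with the marginal values of [12].

Feldman and Zenklusen [5] reduced submodular objectives to linear ones and obtained ratio 144 for laminar matroids. The linear problem now has constant-competitive algorithms on all matroids [14, 4, 1]. Joyce [10] combined the reduction of [5] with the algorithm of [4] and obtained ratio 8.699 for monotone submodular objectives on all matroids. That result is stronger than our single-matroid bounds. Its proof uses a three-color simulation, a rank charging argument, two potential functions, and the exact output distribution from [4].

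**Structure.** Section 2 contains the definitions and the algorithm. Section 3 proves two propositions about the reversed arrival order. We apply them to laminar matroids in Section 4 and to transversal matroids in Section 5. Section 6 concludes.

## 2 Preliminaries

### 2.1 Matroids

**Definition 1 (Laminar matroids).** Let $\mathcal F$ be a family of subsets of $U$ in which any two sets are disjoint or nested. Give each $B\in\mathcal F$ an integer capacity $\mu(B)\ge0$. A set $S$ is independent if $|S\cap B|\le\mu(B)$ for all $B\in\mathcal F$.

If two nested sets have equal capacity, the smaller one is redundant and we delete it. The sets containing a given element form a chain, so after these deletions *each element lies in at most one set of each capacity*. This is the only consequence of laminarity used in the online analysis.

**Definition 2 (Transversal matroids).** Given a bipartite graph with sides $U$ and $R$, a set $S\subseteq U$ is independent if some matching covers it. The edges at an element are available once that element arrives.

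### 2.2 Submodular functions

Write $f_T(u)=f(T\cup\{u\})-f(T)$. Monotonicity and submodularity say that $f_S(u)\ge f_T(u)\ge0$ whenever $S\subseteq T$. We assume $f(\emptyset)=0$, since a competitive ratio for $f-f(\emptyset)$ implies the same ratio for $f$.

Adding the elements of a set $S$ one at a time gives two standard inequalities. First, for every $T$,

$$\sum_{u\in S}f_T(u)\ \ge\ f(S\cup T)-f(T)\ \ge\ f(S)-f(T).\tag{1}$$

Second, if $u_1,\dots,u_m$ are distinct and $S\subseteq\{u_1,\dots,u_m\}$, then

$$f(S)\ \ge\sum_{i:\,u_i\in S}f_{\{u_1,\dots,u_{i-1}\}}(u_i),\tag{2}$$

with equality when $S=\{u_1,\dots,u_m\}$.

### 2.3 The prefix greedy algorithm

Fix an offline rule $G$ that maps each $X\subseteq U$ to a feasible set $G(X)\subseteq X$. The rule depends on the set $X$ only, and not on its arrival order. It is *$\alpha$-approximate* if $f(G(X))\ge f(S)/\alpha$ for all $X$ and all feasible $S\subseteq X$. Exhaustive search has $\alpha=1$.

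The *greedy rule* starts from $\emptyset$. As long as some element of $X$ can be added feasibly, it adds one of largest marginal value, breaking ties by a fixed order on $U$. Fisher, Nemhauser and Wolsey [6, Theorem 2.1] proved that this rule is $(k+1)$-approximate when $\mathcal I$ is the intersection of $k$ matroids.

Let $x_1,\dots,x_n$ be the arrival order, and put $U_t=\{x_1,\dots,x_t\}$ and $G_t=G(U_t)$. The algorithm has a parameter $p\in(0,1)$. Round $t$ is *active* if $t>pn$.

> **Algorithm PREFIX.** Start with $\mathrm{ALG}=\emptyset$. In each round $t=1,\dots,n$:
>
> 1. Call $x_t$ a *candidate* if round $t$ is active and $x_t\in G_t$.
> 2. Accept $x_t$ if it is a candidate and $\mathrm{ALG}\cup\{x_t\}\in\mathcal I$. Otherwise reject it.

With the greedy rule, PREFIX runs in polynomial time and queries only elements that have arrived.

Throughout, $q=1-p$ and $\lambda=q/p$. There are $n-\lfloor pn\rfloor$ active rounds. Hence at least $qn$ rounds are active, and fewer than $qn$ active rounds precede any given round.

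## 3 The reversed arrival process

We reveal the arrivals from last to first. Let $\sigma_t=(x_t,\dots,x_n)$, with $\sigma_{n+1}$ empty. The suffix $\sigma_{t+1}$ determines $U_t$, the solution $G_t$, and all candidates after round $t$. Given $\sigma_{t+1}$, the element $x_t$ is uniform in $U_t$.

The first proposition reduces the problem to bounding an acceptance probability. It holds for any way of choosing $\mathrm{ALG}$ among the candidates.

**Proposition 3.** *Let $G$ be $\alpha$-approximate. Suppose that $\Pr[x_t\in\mathrm{ALG}\mid\sigma_t]\ge c\ge 0$ for every $t$ and every suffix $\sigma_t$ in which $x_t$ is a candidate. Then*

$$\mathbb E[f(\mathrm{ALG})]\ \ge\ c\cdot\frac{pq}{1+q}\cdot\frac{\mathrm{OPT}}{\alpha}.$$

*Proof.* Let $N$ be the set of all candidates, and $N_t$ the set of those arriving after round $t$. Put $w_t=f_{N_t}(x_t)$ if $x_t$ is a candidate, and $w_t=0$ otherwise. Listing $N$ from last to first in (2) gives

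$$f(N)=\sum_t w_t,\qquad f(\mathrm{ALG})\ge\sum_t w_t\,\mathbf 1[x_t\in\mathrm{ALG}].$$

Since $w_t\ge0$ is determined by $\sigma_t$, the hypothesis yields

$$\mathbb E[f(\mathrm{ALG})]\ge c\,\mathbb E[f(N)].\tag{3}$$

Now fix an active round $t$. Marginal values are non-negative and $t\le n$, so (1) and $N_t\subseteq N$ give

$$\mathbb E[w_t\mid\sigma_{t+1}]=\frac1t\sum_{u\in G_t}f_{N_t}(u)\ \ge\ \frac{f(G_t)-f(N_t)}{n},
\qquad\text{hence}\qquad
\mathbb E[w_t]\ge\frac{\mathbb E[f(G_t)]-\mathbb E[f(N)]}{n}.$$

Each element of a fixed optimal set $O$ lies in $U_t$ with probability $t/n>p$. Applying (2) to a listing of $O$, we get

$$\mathbb E[f(G_t)]\ge \mathbb E[f(O\cap U_t)]/\alpha\ge p\,\mathrm{OPT}/\alpha.$$

Thus each of the at least $qn$ active rounds has $\mathbb E[w_t]\ge\frac1n\max\{0,\ p\,\mathrm{OPT}/\alpha-\mathbb E[f(N)]\}$. Summing over them,

$$\mathbb E[f(N)]\ \ge\ q\,\bigl(p\,\mathrm{OPT}/\alpha-\mathbb E[f(N)]\bigr).$$

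Solve for $\mathbb E[f(N)]$ and substitute in (3). ∎

The second proposition shows that a capacity is unlikely to be used up. It does not involve $f$.

**Proposition 4.** *Let $\mu\ge1$ be an integer. For each $j$, let $D_j\subseteq U_j$ be a set of size at most $\mu$ that is determined by $U_j$. Call round $j$ a hit if it is active and $x_j\in D_j$. Then for every $t$ and every suffix $\sigma_t$,*

$$\Pr[\text{at least }\mu\text{ hits precede round }t\mid\sigma_t]\ \le\ \frac{(\lambda\mu)^\mu}{\mu!}.$$

*Proof.* Fix a set $J$ of $\mu$ active rounds before $t$. For $j\in J$, the suffix $\sigma_{j+1}$ determines $\sigma_t$ and which later rounds are hits. Given $\sigma_{j+1}$, round $j$ is a hit with probability $|D_j|/j\le\mu/(pn)$. Multiplying these conditional probabilities from the largest $j$ down, all rounds of $J$ are hits with probability at most $(\mu/(pn))^\mu$. There are at most $(qn)^\mu/\mu!$ choices of $J$, and the union bound finishes the proof. ∎

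## 4 Laminar matroid

Fix a laminar matroid $(\mathcal F,\mu)$ in which all feasible sets are independent. A candidate $x_t$ is *blocked* if some $B\in\mathcal F$ contains both $x_t$ and at least $\mu(B)$ earlier candidates. Only candidates are accepted, so adding an unblocked candidate keeps $\mathrm{ALG}$ independent in this matroid.

**Lemma 5.** *Let $\lambda\le1/6$. For every suffix $\sigma_t$ in which $x_t$ is a candidate,*

$$\Pr[x_t\text{ is blocked}\mid\sigma_t]\le1.62\,\lambda.$$

*Proof.* The suffix fixes the sets $B\in\mathcal F$ containing $x_t$. Their capacities are distinct, and they are positive because $x_t$ belongs to the independent set $G_t$.

For each such $B$, apply Proposition 4 with $D_j=G_j\cap B$. This set has size at most $\mu(B)$ because $G_j$ is independent, and the hits are exactly the rounds with a candidate in $B$. Hence the blocking probability is at most $\sum_{m\ge1}a_m$, where $a_m=(\lambda m)^m/m!$.

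We have $a_1=\lambda$, $a_2=2\lambda^2$ and $a_{m+1}/a_m=\lambda(1+1/m)^m<e\lambda$. Therefore

$$\sum_{m\ge1}a_m\ \le\ \lambda+\frac{2\lambda^2}{1-e\lambda}\ \le\ \lambda\Bigl(1+\frac{2}{6-e}\Bigr)\ <\ 1.62\,\lambda.\qquad∎$$

The main theorem follows.

**Theorem 6.** *On a laminar matroid, PREFIX with $p=6/7$ and an $\alpha$-approximate rule is $13\alpha$-competitive. In particular, the ratio is at most 26 with the greedy rule and at most 13 with exhaustive search.*

*Proof.* Here $\lambda=1/6$, so by Lemma 5 we may take $c=1-0.27=0.73$ in Proposition 3. Also $pq/(1+q)=3/28$, and $0.73\cdot3/28>1/13$. ∎

### 4.1 The intersection of several laminar matroids

**Theorem 7.** *On the intersection of $k$ laminar matroids, PREFIX with $p=6k/(6k+1)$ and an $\alpha$-approximate rule is $13k\alpha$-competitive. In particular, the ratio is at most $13k(k+1)$ with the greedy rule and at most $13k$ with exhaustive search.*

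*Proof.* Here $\lambda=1/(6k)$. A rejected candidate is blocked in at least one of the $k$ matroids. By Lemma 5 we may therefore take $c=1-1.62\,k\lambda=0.73$. Moreover,

$$\frac{1+q}{pq}=6k+3+\frac1{3k}\le\frac{28k}{3},$$

so Proposition 3 gives ratio at most $28k\alpha/(3\cdot0.73)<13k\alpha$. ∎

### 4.2 The linear case

**Theorem 8.** *For a linear objective on a laminar matroid, PREFIX with $p=6/7$ and the greedy rule accepts each element of the optimal set $G(U)$ with probability greater than $1/9.6$. Hence it is 9.6-competitive.*

*Proof.* For a linear objective, the greedy rule is optimal and scans the elements in a fixed order of non-increasing weight. It takes an element exactly when that element is not spanned by those scanned before it. So each $u\in G(U)$ belongs to $G(X)$ for every $X\ni u$, and $u$ is a candidate whenever it arrives in an active round. This happens with probability at least $1/7$. By Lemma 5, $u$ is then accepted with probability at least $0.73$. Finally, $0.73/7>1/9.6$. ∎

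## 5 Transversal matroid

For transversal matroids we change the acceptance test, as in [11, 12]. The offline rule now also returns a matching that covers $G(X)$ and depends only on $X$. A candidate $x_t$ *requests* its partner in the matching of $G_t$. It is accepted, and assigned that vertex, if no earlier element has been assigned it. The assignments form a matching, so $\mathrm{ALG}$ is independent.

**Theorem 9.** *On a transversal matroid, this algorithm with $p=3/4$ and an $\alpha$-approximate rule is $10\alpha$-competitive. In particular, the ratio is at most 20 with the greedy rule.*

*Proof.* Fix a suffix $\sigma_t$ in which $x_t$ is a candidate. This determines the vertex $r$ that $x_t$ requests. Let $D_j$ consist of the element matched to $r$ in the matching of $G_j$, if there is one. The candidate $x_t$ is rejected only if an earlier round is a hit. By Proposition 4 with $\mu=1$, this has conditional probability at most $\lambda=1/3$. Proposition 3 now applies with $c=2/3$ and $pq/(1+q)=3/20$. ∎

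**Remark.** The proof also covers the matching problem of [13], in which $f$ is defined on edges and the vertices of $U$ arrive with their edges. Let $G_t$ be the greedy matching on the edges seen so far. Matchings form the intersection of two partition matroids, so $\alpha=3$. The candidate of an active round $t$ is the edge of $G_t$ at $x_t$, if there is one.

Given $\sigma_{t+1}$, each edge of $G_t$ is the candidate with probability $1/t$. Each edge of an optimal matching has arrived by round $t$ with probability $t/n$. These are the two probabilities used in Proposition 3, so its proof applies to edges unchanged. The argument of Theorem 9 then gives ratio 30.

## 6 Conclusion

We have recovered or improved each competitive ratio of [13] by conditioning on a suffix of the arrival order. The suffix fixes the value credited to a candidate, and the remaining randomness shows that the candidate is usually accepted.

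Our algorithm differs from the simulated greedy algorithm of [13], and we prove nothing about theirs. In particular, theirs tolerates an adversarial order after the sample (see [7]), while our analysis uses the random order throughout.

Proposition 3 holds for any feasibility constraint. It would be interesting to find a simple acceptance test that satisfies its hypothesis with a constant $c>0$ on every matroid.

## References

[1] Abdi, Banihashem, Hajiaghayi, Huang, Mittal and Singla. As easy as rank one: optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

[2] Babaioff, Immorlica and Kleinberg. Matroids, secretary problems, and online mechanisms. SODA 2007.

[3] Bérczi, Livanos, Soto and Verdugo. Matroid secretary via labeling schemes. arXiv:2411.12069, 2024.

[4] Chan, Lin and Wang. A 3.1462-competitive algorithm for matroid secretary. arXiv:2609.17782, 2026.

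[5] Feldman and Zenklusen. The submodular secretary problem goes linear. *SIAM Journal on Computing*, 2018. arXiv:1507.08384.

[6] Fisher, Nemhauser and Wolsey. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study* 8, 1978.

[7] Feldman, Svensson and Zenklusen. A framework for the secretary problem on the intersection of matroids. arXiv:1704.02608, 2017.

[8] Huang, Parsaeian and Zhu. Laminar matroid secretary: greedy strikes back. ESA 2024. arXiv:2308.09880.

[9] Im and Wang. Secretary problems: laminar matroid and interval scheduling. SODA 2011.

[10] Joyce. A refined analysis for matroid secretary with submodular objectives. arXiv:2610.11516, 2026.

[11] Kesselheim, Radke, Tönnis and Vöcking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. ESA 2013.

[12] Kesselheim and Tönnis. Submodular secretary problems: cardinality, matching, and linear constraints. APPROX 2017. arXiv:1607.08805.

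[13] Ma, Tang and Wang. The simulated greedy algorithm for several submodular matroid secretary problems. *Theory of Computing Systems*, 2016. arXiv:1107.2188.

[14] Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.
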